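\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{assH}{Assumption (H)}
\newtheorem*{assN}{Assumption (HN)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The free boundary in the obstacle problem\\ for stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the obstacle problem for semilinear parabolic stochastic PDEs driven by a real Brownian motion. In every space dimension, and wherever the noise does not vanish, we prove that the free boundary has no singular points at almost every contact time: it is a hypersurface of class $C^{1,\alpha}$ for all $\alpha<1$. The proof reduces the obstacle to the running maximum of a Brownian motion and uses a quantitative form of Sard's theorem.
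\end{abstract}

\section{Introduction}

Let $W$ be a real Brownian motion. Our subject is the equation
\begin{equation}\label{spde}
du_t(x)=\bigl[\tfrac12\Delta u_t(x)+f(t,x,u_t(x),\nabla u_t(x))\bigr]\,dt
+h(t,x,u_t(x))\,dW_t+\nu(dt,dx)
\end{equation}
on $[0,T]\times\R^d$, with a given initial value $u_0$. The unknown pair $(u,\nu)$ is tied to an obstacle $v$ by the conditions
\begin{equation}\label{constraint}
u\ge v,\qquad \nu\ge0,\qquad \nu(\{u>v\})=0 .
\end{equation}
The \emph{contact set} at time $t$ is $K_t=\{x:u_t(x)=v_t(x)\}$, and $\partial K_t$ is the \emph{free boundary}. We want to know whether the free boundary is a hypersurface.

For $h=0$ this is the central question of the classical theory. In the model case $f=-1$, $v=0$, the solution leaves the obstacle quadratically, and the free boundary consists of two kinds of points. Near a regular point it is a smooth hypersurface, while at a singular point the contact set has zero density; see Caffarelli \cite{Caf77}, Kinderlehrer and Nirenberg \cite{KN}, and Caffarelli, Petrosyan and Shahgholian \cite{CPS}. Singular points do occur. Schaeffer \cite{Sch} conjectured that in the elliptic problem they are absent for generic data. This was proved by Monneau \cite{Mon} for $d=2$ and by Figalli, Ros-Oton and Serra \cite{FRS1} for $d\le4$. The latter authors also proved that the Stefan problem in $\R^3$ has no singular points at almost every time \cite{FRS1,FRS2}. We know of no result of this kind that holds in all dimensions.

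For $h\neq0$, existence and uniqueness of $(u,\nu)$ were established by Matoussi and Stoica \cite{MS}, in a quasilinear setting and by means of the reflected backward equations of El Karoui et al.\ \cite{EK}. Denis, Matoussi and Zhang \cite{DMZ} gave an analytic treatment. Later work covers, among other things, degenerate operators \cite{YZ}, conservation laws \cite{LZ} and large deviations \cite{MSZ}. In these papers the contact set appears only as the set that carries $\nu$. More is known for the equations of Nualart and Pardoux \cite{NP} and Donati-Martin and Pardoux \cite{DP}, which are driven by space--time white noise. But there $d=1$, and for additive noise the contact set is finite at every positive time \cite{DalMZ}. To our knowledge there is no regularity theorem for the free boundary of \eqref{spde}--\eqref{constraint}.

Our main result, Theorem \ref{main}, describes the free boundary in any region where $h$ does not vanish. There the solution meets the obstacle only on a set of times of Hausdorff dimension at most $1/2$, so the relevant measure on times is the marginal of $\nu$. We prove that, almost surely and for almost every time in this sense, \emph{every} point of the free boundary is regular. The contact set is then the closure of an open set with boundary of class $C^{1,\alpha}$ for all $\alpha<1$, and the solution leaves the obstacle almost linearly. The dimension is arbitrary, the data need not be generic, and the noise may be as small as one wishes. A single Brownian motion thus produces, in all dimensions, the absence of singularities that is expected of generic deterministic problems.

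The reason is a mismatch of scales. After a change of unknown, the obstacle becomes the running maximum of a Brownian motion with drift. During the last $s$ units of time before a typical contact it has risen by about $\sqrt s$. Suppose that near some point the solution is flat to order $r^{3/2}$ on balls of radius $r$. Then it can have met the obstacle in such a ball only during a time much shorter than $r^2$, too short for the effect to diffuse to the centre. At this point the solution therefore agrees, up to errors smaller than any power of $r$, with a smooth solution of the equation without obstacle. The height of the obstacle is almost a critical value of that smooth function, and such heights are rare by Sard's theorem. This is the heart of the proof and is carried out in Lemma \ref{sard}.

The overall plan, a dichotomy followed by an estimate of the set of bad parameters, is that of \cite{Caf77,FRS1}. The first barrier in Lemma \ref{barrier} adapts Caffarelli's argument for directional monotonicity \cite{Caf98}, and the quantitative Sard theorem is due to Yomdin \cite{Yom}. We do not treat several Brownian motions, noise depending on $\nabla u$, or the divergence term allowed in \cite{MS}. We also leave open whether the free boundary is of class $C^\infty$.

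\section{Preliminaries}

We write $B_r(x)$ for open balls and set
\[
Q_r(t,x)=(t-r^2,t]\times B_r(x),\qquad \Hc=\partial_t-\tfrac12\Delta,\qquad \partial_e=e\cdot\nabla\quad(e\in\R^d).
\]
Points of $\R^d$ are written $x=(x',x_d)$, and $\nabla'$ is the gradient in $x'$. Bounds on derivatives of Lipschitz functions are understood almost everywhere. We use the maximum principle and the interior estimates for parabolic equations as presented in \cite{Lie}.

\subsection{Hypotheses}

\begin{assH}
The functions $f(t,x,y,p)$, $h(t,x,y)$ and $v(t,x)$ are deterministic and of class $C^\infty$. The first derivatives of $f$ and $h$ are bounded. The functions $f(t,x,0,0)$, $h(t,x,y)$ and $v(t,x)$ vanish when $x$ lies outside a fixed ball. The initial value $u_0\in L^2(\R^d)$ is Lipschitz, and $u_0\ge v(0,\cdot)$.
\end{assH}

\begin{assN}
The set $O\subset\R^d$ is open and connected, and $h(t,x,y)\neq0$ whenever $t\in[0,T]$, $x\in O$ and $y\ge v(t,x)$.
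\end{assN}

The following is Theorem 4 of \cite{MS}, together with the approximation in its proof, after reversing time.

\begin{theorem}[Matoussi--Stoica]\label{MSthm}
Under {\rm(H)}, problem \eqref{spde}--\eqref{constraint} has a unique weak solution $(u,\nu)$, the last condition in \eqref{constraint} being imposed on the quasi-continuous version of $u$. Let $u^n$ solve \eqref{spde} with $\nu$ replaced by $\nu^n=n(u^n-v)^-\,dt\,dx$. Then $u^n$ increases to $u$, the convergence holds in $L^2(\Pb\otimes dt;H^1(\R^d))$, and along a subsequence $\nu^n\to\nu$ almost surely as distributions. The same is true if $f$ and $h$ are replaced by given square integrable predictable random fields.
\end{theorem}

\subsection{Continuity of the solution}

\begin{proposition}\label{lip}
Under {\rm(H)}, almost surely $u$ has a bounded continuous version with bounded gradient, and $\nu$ is carried by the closed set $\{u=v\}$.
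\end{proposition}

\begin{proof}
As in \cite{NP,DP}, we subtract a stochastic convolution. Let $\|\cdot\|$ be the norm of $W^{1,\infty}(\R^d)$ and let $P_t$ be the heat semigroup. For a predictable process $\bar u$ put
\[
Z[\bar u]_t=\int_0^tP_{t-s}f(s,\cdot,\bar u_s,\nabla\bar u_s)\,ds+\int_0^tP_{t-s}h(s,\cdot,\bar u_s)\,dW_s .
\]
For $p$ large enough,
\begin{equation}\label{conv}
\E\sup_{t\le\tau}\|Z[\bar u]_t\|^p\le C\int_0^\tau\bigl(1+\E\|\bar u_s\|^p\bigr)\,ds,\qquad\tau\le T,
\end{equation}
and $Z[\bar u]$ has continuous paths for $\|\cdot\|$ when the right-hand side is finite. For the first integral this follows from the smoothing properties of $P_t$. For the second, the $W^{1,p}$ norm of $h(s,\cdot,\bar u_s)$ is at most $C(1+\|\bar u_s\|)$, and one applies \cite[Theorems 5.1 and 7.2]{Kry} and the Sobolev embedding.

Let $y^n[\psi]$ solve $\Hc y=n(y-\psi)^-$ with $y_0=u_0$. Comparison with constants and with translates gives
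\[
\|y^n[\psi]_t\|\le\|u_0\|+\sup_{s\le t}\|\psi_s\| .
\]
Consider the iterates of the map $\bar u\mapsto Z[\bar u]+y^n[v-Z[\bar u]]$, starting from $0$. They converge to $u^n$ in $L^2(\Pb\otimes dt;H^1)$ by the usual energy estimate, in which the penalty term has a favourable sign. By \eqref{conv}, the quantity $\E\sup_t\|\cdot\|^p$ is bounded along the iteration, uniformly in $n$. Fatou's lemma and Theorem \ref{MSthm} give $\E\operatorname*{ess\,sup}_t\|u_t\|^p<\infty$.

Now freeze the coefficients along $u$, and put $\psi=v-Z[u]$ and $y^n=y^n[\psi]$. By Theorem \ref{MSthm}, $y^n$ increases to a version $y$ of $u-Z[u]$. Let $\omega$ be the modulus of continuity of $t\mapsto\psi_t$ in the supremum norm. For $t<t'$, comparison with solutions of the heat equation gives
\[
y^n_t-C\sqrt{t'-t}\;\le\; y^n_{t'}\;\le\;\max(y^n_t,\psi_t)+C\sqrt{t'-t}+\omega(t'-t),
\]
with a random constant independent of $n$. These inequalities pass to $y$. We know that $y_t\ge\psi_t$ for $t=0$ and for almost every $t$, and the left inequality extends this to every $t$. The two inequalities then show that $y$ is continuous. By Dini's theorem $y^n\to y$ locally uniformly. Hence the penalty terms eventually vanish on each compact subset of $\{u>v\}$, and so does $\nu$.
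\end{proof}

\subsection{Reduction to a flat obstacle}

\begin{definition}\label{flat}
Let $D\subset\R^d$ be bounded and open, and let $M:[0,T]\to\R$ be continuous and nondecreasing. Let $F(t,x,y,p)$ be continuous and bounded, together with all its derivatives in $(x,y,p)$. A continuous function $w$ on $[0,T]\times D$ with bounded gradient solves the \emph{flat problem} if
\begin{enumerate}
\item[(i)] $w(t,x)\ge M_t$;
\item[(ii)] $\mu=\Hc w-F(t,x,w,\nabla w)$ is a nonnegative measure carried by $\Kc=\{w=M\}$;
\item[(iii)] $F(t,x,w,\nabla w)\ge1$.
\end{enumerate}
\end{definition}

Under (HN) the sign of $h$ above the obstacle is constant on $O$. Replacing $(h,W)$ by $(-h,-W)$ if necessary, we assume that it is positive. For $x\in O$ we put
\[
\Psi(t,x,y)=\int_{v(t,x)}^y\frac{dr}{h(t,x,r)},\qquad z_t(x)=\Psi(t,x,u_t(x))\ge0 .
\]

\begin{proposition}\label{reduction}
Assume {\rm(H)} and {\rm(HN)}, and let $D$ be an open set with compact closure in $O$. Almost surely there is an integer $N$ such that, with
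\begin{equation}\label{XM}
X_t=Nt-W_t,\qquad M_t=\max_{s\le t}X_s,
\end{equation}
the function $w=z+X$ solves a flat problem in $D$, with $\mu=\nu/h(t,x,v)$. Moreover, for each compact $D_0\subset D$ there is a random constant $C$ such that
\begin{equation}\label{ac}
\mu\bigl((t,t']\times D_0\bigr)\le C\,(M_{t'}-M_t),\qquad t<t'.
\end{equation}
\end{proposition}

\begin{proof}
Take an open set $D'\supset\overline D$ with compact closure in $O$. For $x\in\overline{D'}$, extend $\Psi$ smoothly to $y<v$, keeping $\Psi_y>0$. Mollify $u$ in space, apply It\^o's formula with $\Psi$, and integrate against a test function. We may remove the mollification after one integration by parts in the Laplacian. Indeed, by Proposition \ref{lip} the mollified functions converge locally uniformly, and their gradients converge boundedly almost everywhere. We obtain, in $D'$,
\[
dz=\bigl[\tfrac12\Delta z+F_0\bigr]\,dt+dW+\nu/h(t,x,v),
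\]
where
\[
F_0=\Psi_t+\Psi_yf+\tfrac12\Psi_{yy}\,(h^2-|\nabla u|^2)-\nabla_x\Psi_y\cdot\nabla u-\tfrac12\Delta_x\Psi .
\]
Since $\Psi_y>0$, this is a smooth function $F_0(t,x,z,\nabla z)$. Along the solution it is bounded by a random constant $\Lambda_0$.

Choose $\rho>0$ such that $\overline{B_\rho(x_1)}\subset D'$ for all $x_1\in D$. Choose $A$ with $A\rho^2\ge2\max|W|$, and an integer $N\ge dA+\Lambda_0+1$. We have $\Hc(z-W)\ge-\Lambda_0$ and $z-W\ge-W$. For $x_1\in D$, the maximum principle in $(s,T]\times B_\rho(x_1)$ gives
\[
z_t(x)-W_t\ge-W_s-A|x-x_1|^2-N(t-s).
\]
At $x=x_1$ this reads $w(t,x_1)\ge X_s$, which proves (i). Since $w\ge M\ge X$, we have in $[0,T]\times D$
\begin{equation}\label{contact}
\{u=v\}=\{w=X\}=\Kc\cap\{X=M\}.
\end{equation}
Conditions (ii) and (iii) hold with $F(t,x,y,p)=N+F_0(t,x,y-X_t,p)$, cut off outside a neighbourhood of the range of the solution.

For \eqref{ac}, take a ball $B$ with closure in $D$. Let $w^0$ solve the linear equation $\Hc w^0=F(\cdot,\cdot,w,\nabla w)$ in $(t,t']\times B$, with the values of $w$ on the parabolic boundary. Then $M_t\le w^0\le w$. The set where $w>w^0+M_{t'}-M_t$ does not meet $\Kc$, so the maximum principle shows that it is empty. Thus $0\le w-w^0\le M_{t'}-M_t$. We conclude by testing the identity $\Hc(w-w^0)=\mu$ against a nonnegative function in $C_c^\infty(B)$.
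\end{proof}

\subsection{Typical levels}

For a level $a\in(M_0,M_T)$, let $t_a$ be the first time at which $M$ equals $a$, and put
\[
c(s)=a-M_{t_a-s},\qquad0\le s\le t_a .
\]
We shall use the following two conditions on the rise of the obstacle at scale $r$:
\begin{align*}
E(b,r):&\qquad c(s)\ge b\,r\,(s/r^2)^{2/3}\quad\text{for all }s\in(0,r^2];\\
S(\delta,r):&\qquad c(r^2)=c(\delta r^2)\le\delta r .
\end{align*}
Let $\pi(b)$ be the probability that the running maximum of a standard Brownian motion satisfies $E(b,1)$.

\begin{definition}
The level $a$ is \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] For each $\gamma>1/2$, we have $c(s)\ge s^\gamma$ for all small $s$.
\item[(T2)] For each rational $b>0$ and each $\theta\in\{2^{-j}:j\ge1\}$, the set of integers $k$ for which $E(b,\theta^k)$ holds has density $\pi(b)$.
\item[(T3)] For each rational $\delta\in(0,1)$, condition $S(\delta,r)$ holds for arbitrarily small $r$.
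\end{enumerate}
\end{definition}

\begin{lemma}\label{typical}
We have $\pi(b)>0$ for all $b$, and $\pi(b)\to1$ as $b\to0$. Almost surely, for every integer $N$, Lebesgue almost every level of the function $M$ in \eqref{XM} is typical.
\end{lemma}

\begin{proof}
Suppose first that $c$ is the running maximum of a standard Brownian motion. Then $\Pb(c(s)\le(2s)^\gamma)\le Cs^{\gamma-1/2}$, and the Borel--Cantelli lemma along dyadic $s$ gives (T1). In particular $\inf_{s\le1}c(s)s^{-2/3}>0$ almost surely, so $\pi(b)\to1$ as $b\to0$.

Given $b$, choose $s_0<1/2$ such that, with positive probability, $c(s)\ge2bs^{2/3}$ on $(0,s_0]$. On this event there is a positive conditional probability that $c(2s_0)\ge b$, and then $E(b,1)$ holds. Thus $\pi(b)>0$. The event $S(\delta,1)$ has positive probability by the support theorem. Since Brownian scaling is ergodic, Birkhoff's theorem gives (T2) and (T3).

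By Girsanov's theorem it suffices to prove the last assertion for $N=0$. Fix $a$ and let $W$ run for all times. The passage times form a subordinator, so $(t_a-t_{a-\eps})_{\eps<a}$ has the same finite-dimensional distributions as $(t_\eps)_{\eps<a}$. Its inverse $c$ is therefore distributed as the running maximum of a Brownian motion, up to the time at which it reaches $a$. Hence each fixed level is almost surely typical, and Fubini's theorem applies.
\end{proof}

\section{Regularity of the free boundary}

\subsection{Regular points}

\begin{definition}\label{regular}
A point $x_0\in\partial K_t$ is \emph{regular} if, for every $\alpha\in(0,1)$, there are a neighbourhood of $x_0$, orthonormal coordinates, a function $g\in C^{1,\alpha}$ and a constant $c_0>0$ such that, in this neighbourhood,
\[
K_t=\{x_d\le g(x')\},\qquad u_t(x)-v_t(x)\ge c_0\dist(x,K_t)^{1/\alpha}.
\]
\end{definition}

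Recall that $u_t-v_t\le C\dist(\cdot,K_t)$ by Proposition \ref{lip}. At a regular point the solution thus leaves the obstacle with exponent one.

\begin{theorem}\label{main}
Let $d\ge1$ and assume {\rm(H)} and {\rm(HN)}. The following hold almost surely.
\begin{enumerate}
\item[(i)] The set of times $t$ such that $K_t\cap O\neq\emptyset$ has Hausdorff dimension at most $1/2$.
\item[(ii)] There is a Borel set $\mathcal N\subset[0,T]$ with $\nu(\mathcal N\times O)=0$ such that, for each $t\notin\mathcal N$, every point of $\partial K_t\cap O$ is regular.
\end{enumerate}
\end{theorem}

We deduce this from a deterministic statement. For the flat problem, regular points are defined with $\Kc_t=\{x:w(t,x)=M_t\}$ and $w-M$ in place of $K_t$ and $u-v$.

\begin{theorem}\label{pathwise}
Let $w$ solve a flat problem in $D$. There is a set $\mathcal S\subset\R$ of Hausdorff dimension zero such that, for each typical level $a\notin\mathcal S$, every point of $\partial\Kc_{t_a}\cap D$ is regular.
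\end{theorem}

\subsection{Analysis of the flat problem}

Fix a solution $w$ of a flat problem and put $U=\{w>M\}$. Choose $L,\Lambda\ge1$ such that
\begin{equation}\label{Lambda}
|\nabla w|\le L,\qquad |F|\le\Lambda,\qquad|\nabla_pF|\le\Lambda,\qquad|\nabla_xF|+L|\partial_yF|\le\Lambda .
\end{equation}
Note that $\nabla w=0$ almost everywhere on $\Kc$. In the open set $U$ the function $w$ is a classical solution, smooth in $x$, and
\[
|\Hc w|\le\Lambda,\qquad|\Hc\,\partial_ew|\le\Lambda\bigl(|\nabla\partial_ew|+|e|\bigr).
\]
Consequently, if $Q_r\subset U$ and $\Lambda r\le1$, then for $(t,x),(\tilde t,\tilde x)\in Q_{r/2}$,
\begin{equation}\label{interior}
|\partial_ew(t,x)-\partial_ew(\tilde t,\tilde x)|\le C(d)\,\frac{|x-\tilde x|+|t-\tilde t|^{1/2}}{r}\,
\Bigl(\sup_{Q_r}|\partial_ew|+\Lambda r^2|e|\Bigr).
\end{equation}

Except in Lemma \ref{sard}, we fix a typical level $a$, the time $t_0=t_a$ and a point $x_0\in\partial\Kc_{t_0}\cap D$. We write $s=t_0-t$. Balls and cylinders without a specified centre are centred at $x_0$ and $(t_0,x_0)$, and are assumed to have closure in the domain.

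\begin{lemma}\label{size}
There are constants $\kappa\in(0,1)$ and $C_1\ge1$, depending only on $d$, with the following property. Suppose that $|\nabla w|\le p$ in $Q_r$ and $\Lambda r\le p$. Then $w-a\le C_1pr$ in $Q_r$. If in addition $c(s)\ge C_1ps/r$ for $s\le r^2$, then $|w-a|\le C_1pr$ in $Q_{\kappa r}$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B_r)$ be a probability density with $\int|\nabla\chi|\le C/r$, and put $m(t)=\int w(t,\cdot)\chi$. Then $m'\ge-Cp/r-\Lambda$ as distributions, and $|w-m|\le2pr$ in $Q_r$. Since $w(t_0,x_0)=a$, we get $w-a\le C_0pr$ in $Q_r$ for some $C_0=C_0(d)\ge1$.

Take $C_1=8(d+1)C_0$ and $\kappa^2=1/(8d+8)$. Suppose that $w-a<-C_1pr$ at a point of $Q_{\kappa r}$ with time $t_1$. Then $t_1<t_0$, and $w(t_1,\cdot)-a\le-C_0pr$ in $B_r$. For $x_1\in B_{r/2}$ consider, in $(t_1,t_0]\times B_{r/2}(x_1)$, the function
\[
\Phi=a+A\bigl(|x-x_1|^2-(d+1)s\bigr),\qquad A=8C_0p/r .
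\]
It satisfies $\Hc\Phi=A\ge\Lambda$, and $\Phi\ge M$ by the assumption on $c$. Moreover $\Phi-a\ge C_0pr$ on the lateral boundary and $\Phi-a\ge-C_0pr$ on the bottom. The set $\{w>\Phi\}$ lies in $U$, so it is empty by the maximum principle. Hence $w(t_0,x_1)=a$ for all $x_1\in B_{r/2}$. This contradicts $x_0\in\partial\Kc_{t_0}$.
\end{proof}

When the obstacle rises fast enough, it is met only in a thin layer at the top of the cylinder. This yields the following estimate.

\begin{lemma}\label{step}
Let $0<\theta\le\kappa/10$ and $b=2C_1\theta^{-3}$. Suppose that $|\nabla w|\le p$ in $Q_r$, that $\Lambda r\le\min(p,1)$, and that $E(bp,r)$ holds. Put
\[
t_*=t_0-\theta^4r^2,\qquad m(e)=\sup_{Q_r}|\partial_ew|+\Lambda r^2|e| .
\]
Then $\{t_*\}\times\overline{B_{2\theta r}}\subset U$. With $q_*=\nabla w(t_*,x_0)$ and a constant $C_2=C_2(d)$, we have for every $e\in\R^d$
\begin{align}
|\partial_ew-e\cdot q_*|&\le C_2\theta\,m(e)&&\text{on }\{t_*\}\times\overline{B_{2\theta r}},\label{step1}\\
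|\partial_ew|&\le|e\cdot q_*|+C_2\theta\,m(e)&&\text{in }Q_{\theta r}.\label{step2}
\end{align}
\end{lemma}

\begin{proof}
Condition $E(bp,r)$ implies $c(s)\ge bps/r$ for $s\le r^2$. Lemma \ref{size} then gives $|w-a|\le C_1pr$ in $Q_{\kappa r}$. For $s\ge\theta^4r^2$ we have $c(s)\ge bpr\theta^{8/3}>C_1pr$. Therefore $Q_{\kappa r}\cap\{t\le t_*\}\subset U$.

Apply \eqref{interior} in $Q_{\kappa r/2}(t_*,x_0)$. It gives $|\partial_ew-e\cdot q_*|\le C\theta m(e)$ on $[t_0-\theta^2r^2,t_*]\times\overline{B_{2\theta r}}$. This proves \eqref{step1}, and also \eqref{step2} for $t\le t_*$. For $t>t_*$ we use Lemma \ref{propagation} with $\rho=\theta r$, which adds an error of at most $(d+2)\theta^2m(e)$.
\end{proof}

For an integer $m\ge2$, let $\Sigma_m$ be the set of points $(t,x)\in[2/m^2,T]\times D$ with $\dist(x,\partial D)\ge2/m$ such that
\begin{align}
|w-M_t|&\le m\rho^{3/2}\ \text{ in }Q_\rho(t,x)&&\text{for }\rho\le1/m,\label{deg1}\\
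M_t-M_{t-s}&\ge s^{2/3}&&\text{for }s\le1/m^2.\label{deg2}
\end{align}
Each $\Sigma_m$ is a compact subset of $\Kc$. We call a point \emph{degenerate} if it belongs to some $\Sigma_m$.

\begin{lemma}\label{dichotomy}
Let $\eta\in(0,1/2)$, and suppose that $(t_0,x_0)$ is not degenerate. Then, near $x_0$ and in suitable orthonormal coordinates, $\Kc_{t_0}=\{x_d\le g(x')\}$ for a Lipschitz function $g$. Moreover, for some $\delta>0$,
\begin{equation}\label{nondeg}
\partial_dw(t_0,x)\ge\delta\,\bigl(w(t_0,x)-a\bigr)^\eta\qquad\text{for }x\text{ near }x_0\text{ with }x_d>g(x').
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_0$ be the constant of Lemma \ref{barrier}. Choose $\theta\le\kappa/10$ with $4C_2\theta^{1/2}\le1/8$ and $4\theta^2\le\sigma_0$, and put $b=2C_1\theta^{-3}$. By (T2) and Lemma \ref{typical}, there is a small $r_0\le1/\Lambda$ such that $E(bL,r_0)$ holds. Set
\[
r_k=\theta^kr_0,\qquad p_k=\theta^{k/2}L .
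\]
Then $\Lambda r_k\le\min(p_k,1)$. Since $p_kr_k^{-1/3}$ is decreasing in $k$, condition $E(bp_k,r_k)$ holds for every $k$.

Suppose that $|\nabla w|\le p_k$ in $Q_{r_k}$, as is the case for $k=0$. Lemma \ref{step} applies, with $m(e)\le2p_k|e|$. If $|q_*|\le\frac12\theta^{1/2}p_k$, then \eqref{step2} gives $|\nabla w|\le p_{k+1}$ in $Q_{r_{k+1}}$, and we repeat the step. If this went on forever, Lemma \ref{size} would give $|w-a|\le C_1p_kr_k$ in $Q_{\kappa r_k}$ for all $k$. Together with (T1), this would make $(t_0,x_0)$ degenerate.

Hence at some step, with $r=r_k$ and $p=p_k$, the number $q=|q_*|$ satisfies $\frac12\theta^{1/2}p<q\le p$. Choose coordinates in which $q_*=qe_d$. Put $\rho=\theta r/2$, $\sigma=4\theta^2$ and
\[
\tilde w(t,x)=\frac{w(t_0+\rho^2t,\,x_0+\rho x)-a}{q\rho},\qquad(t,x)\in[-\sigma,0]\times B_2(0).
\]
We check the hypotheses of Lemma \ref{barrier}. The time $-\sigma$ corresponds to $t_*$. Since $2C_2\theta p\le q/8$, estimates \eqref{step1} and \eqref{step2} give $|\nabla\tilde w(-\sigma,\cdot)-e_d|\le1/8$ and $|\nabla\tilde w|\le2$. Lemma \ref{size}, applied in $Q_{\theta r}$ with gradient bound $2q$, gives $\tilde w\le4C_1$. The three bounds on $F$ in \eqref{Lambda} become $\Lambda\rho/q$, $\Lambda\rho$ and $\Lambda\rho^2/q$, and each of these is at most $1$. Finally, the rise of the rescaled obstacle satisfies
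\[
\tilde c(s)=\frac{c(\rho^2s)}{q\rho}\ge\frac{bp\rho}{qr}\,s\ge\theta^{-2}s=\frac{4s}{\sigma},
\]
and $\tilde c(s)s^{-(1+\eta)/2}$ is bounded away from zero by (T1).

Lemma \ref{barrier} now gives \eqref{nondeg}. It also shows that, within $B_{1/2}(0)$, the set $\{\tilde w(0,\cdot)>0\}$ is stable under translations by vectors of the cone $\{x_d\ge|x'|\}$. The origin lies on the boundary of this open set. Near the origin the set is therefore the region strictly above the graph of a $1$-Lipschitz function.
\end{proof}

The next lemma is the step at which singular points are ruled out. It does not require typical levels.

\begin{lemma}[Sard's theorem for degenerate points]\label{sard}
The set
\[
\mathcal S=\{M_t:\ (t,x)\text{ is degenerate for some }x\}
\]
has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the part of $\Sigma_m$ whose times lie in a given closed interval of length less than $m^{-12}$. Fix an integer $k\ge2$. For a closed ball of small radius $r$, let $\Sigma'$ be the set of points $(t,x)\in\Sigma$ with $x$ in this ball. We shall prove that
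\begin{equation}\label{cover}
\text{the levels of the points of $\Sigma'$ are covered by $C$ intervals of length $Cr^k$.}
\end{equation}
Here and below, constants may depend on $m$ and $k$, but not on the ball. Since $O(r^{-d})$ such balls cover $D$, it will follow that the levels of $\Sigma$ form a set of dimension at most $d/k$. This proves the lemma, because $k$ is arbitrary.

\emph{Step 1: a region without contact.} Let $(t,x)\in\Sigma_m$, and let $(t-s,y)\in\Kc$ with $0<s<m^{-12}$ and $|y-x|<1/m$. By \eqref{deg1} and \eqref{deg2},
\[
s^{2/3}\le M_t-M_{t-s}\le m\max\bigl(\sqrt s,|y-x|\bigr)^{3/2}.
\]
The restriction on $s$ forces the maximum to be $|y-x|$. Thus
\begin{equation}\label{cusp}
s\le C|y-x|^{9/4},\qquad M_t-M_{t-s}\le m|y-x|^{3/2}.
\end{equation}
Since $\frac94\cdot\frac5{11}>1$, there is $s_0=s_0(m)>0$ such that
\[
V(t,x)=\bigl\{(t-s,y):0<s\le s_0,\ |y-x|\le s^{5/11}\bigr\}\subset U .
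\]
As $\frac5{11}<\frac12$, this region is much wider than a parabola near its vertex.

\emph{Step 2: comparison with a solution without obstacle.} Let $(\bar t,\bar x)$ be a point of $\Sigma'$ with the largest time. By \eqref{cusp}, every $(t,x)\in\Sigma'$ satisfies
\begin{equation}\label{close}
|x-\bar x|\le2r,\qquad\bar t-t\le Cr^{9/4},\qquad M_{\bar t}-M_t\le Cr^{3/2}.
\end{equation}
Put $R=\sqrt r$ and $Q=Q_R(\bar t,\bar x)$. Let $G$ solve $\Hc G=F(t,x,G,\nabla G)$ in $Q$, with $G=w$ on the parabolic boundary. By \eqref{deg1} and the maximum principle, $|G-M_{\bar t}|\le CR^{3/2}$. Rescale $Q$ to the unit cylinder and divide $G-M_{\bar t}$ by $R^{3/2}$. The resulting nonlinearity and its derivatives in $(x,y,p)$ are bounded uniformly in $R$. The interior estimates therefore give, in $Q_{R/2}(\bar t,\bar x)$,
\begin{equation}\label{Gbounds}
|\nabla^jG|\le C_jR^{3/2-j}\ \ (j\ge1),\qquad|\partial_tG|\le CR^{-1/2},\qquad|\partial_t\nabla G|\le CR^{-3/2}.
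\end{equation}
We claim that
\begin{equation}\label{critical}
|G(t,x)-M_t|+|\nabla G(t,x)|\le Cr^k\qquad\text{for all }(t,x)\in\Sigma'.
\end{equation}

Fix such a point. The function $\varphi=w-G$ is bounded by $C$ and vanishes on the parabolic boundary of $Q$. In $Q\cap V(t,x)$ it solves a linear equation $\Hc\varphi=\beta\cdot\nabla\varphi+\beta_0\varphi$ with $|\beta|,|\beta_0|\le\Lambda$. Let $0<s\le R^2/8$ and $|y-x|\le\sqrt s$. Start from $(t-s,y)$ the diffusion with drift $\beta$, run backward in time and driven by a $d$-dimensional Brownian motion $\xi$. By the Feynman--Kac formula, $|\varphi(t-s,y)|$ is at most $C$ times the probability that it leaves $V(t,x)$ before it leaves $Q$. If this happens after time $\tau$, then $s+\tau\le R^2$ and, for $r$ small,
\[
|\xi_\tau|\ge(s+\tau)^{5/11}-\sqrt s-\Lambda\tau\ge\tfrac12\tau^{5/11}.
\]
Summing the Gaussian tail bound over dyadic ranges of $\tau$, we obtain
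\begin{equation}\label{tiny}
|\varphi(t-s,y)|\le C\exp\bigl(-r^{-1/11}/C\bigr).
\end{equation}
Letting $s\to0$ gives the first bound in \eqref{critical}, because $w(t,x)=M_t$.

For the second bound take $s=r^{4k}$, and apply the interior gradient estimate in the cylinder $Q_{\sqrt s/2}(t-s,x)\subset V(t,x)$. For $w$, using \eqref{deg1}, it gives $|\nabla w(t-s,x)|\le Cs^{1/4}=Cr^k$. For $\varphi$, using \eqref{tiny}, it gives $|\nabla\varphi(t-s,x)|\le Cr^k$. Finally, $|\nabla G(t,x)-\nabla G(t-s,x)|\le CsR^{-3/2}\le Cr^k$. This proves \eqref{critical}.

\emph{Step 3: covering the levels.} Let $\Sigma''$ be a nonempty subset of $\Sigma'$ whose levels lie in an interval of length $\eps\le r$. By \eqref{deg2}, its times differ by at most $\eps^{3/2}$. Let $t^*$ be one of them, and let $\Pi$ be the Taylor polynomial of degree $2k+2$ of $G(t^*,\cdot)$ at $\bar x$. Since $r/R=\sqrt r$, estimate \eqref{Gbounds} shows that $G(t^*,\cdot)-\Pi$ and its gradient are $O(r^k)$ on $\overline{B_{2r}(\bar x)}$. Hence, by \eqref{Gbounds} and \eqref{critical}, every $(t,x)\in\Sigma''$ satisfies
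\[
|\Pi(x)-M_t|\le C\bigl(r^k+\eps^{3/2}r^{-1/4}\bigr),\qquad
|\nabla\Pi(x)|\le C\bigl(r^k+\eps^{3/2}r^{-3/4}\bigr).
\]
Apply Lemma \ref{yomdin} in the ball of radius $2r$, and note that $\eps^{3/2}r^{-1/4}\le\eps^{5/4}$. We find that the levels of $\Sigma''$ are covered by $C$ intervals of length $C(r^k+\eps^{5/4})$. For small $r$ this length is again at most $r$.

By \eqref{close} we may start from $\Sigma''=\Sigma'$ and $\eps=r$. We then repeat the argument for each of the new intervals. After $j$ rounds, where $(5/4)^j\ge k$, we arrive at \eqref{cover}.
\end{proof}

It remains to improve the Lipschitz graph of Lemma \ref{dichotomy}. The following observation will let us use Lemma \ref{step} at a proportion of scales close to one.

\begin{lemma}\label{slope}
We have $\sup_{Q_r}|\nabla w|\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Fix a small rational $\delta$. By (T3) there is a small $r$ such that $S(\delta,r)$ holds. Put $t_1=t_0-\delta r^2$. On $(t_0-r^2,t_1]$ the obstacle is constant, while $\Hc w\ge1$. The strong minimum principle therefore gives $w>M$ at these times.

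Let $\phi=w(t_1,\cdot)-M_{t_1}\ge0$. Constants below depend only on $d$ and $L$. By \eqref{interior}, $\nabla\phi$ is Lipschitz in $B_{r/4}$ with constant $C/r$. By $S(\delta,r)$ and Lemma \ref{size} at radius $\sqrt\delta\,r$, we have $\phi(x_0)\le C\sqrt\delta\,r$. Take $\rho=\delta^{1/4}r$. Since $\phi$ is nonnegative, Taylor's formula gives
\[
0\le\phi(x_0)-\rho|\nabla\phi(x_0)|+C\rho^2/r .
\]
Hence $|\nabla\phi|\le C\delta^{1/4}$ at $x_0$, and then on $\overline{B_{2\rho}}$. Lemma \ref{propagation} yields $|\nabla w|\le C\delta^{1/4}$ in $Q_{\sqrt\delta\,r}$. This is enough, since $\delta$ is arbitrary.
\end{proof}

\begin{lemma}\label{holder}
If $(t_0,x_0)$ is not degenerate, then $x_0$ is regular.
\end{lemma}

\begin{proof}
Fix $\alpha<\alpha_1<\alpha_2<1$. Choose $\eta\in(0,1/2)$ such that $1-\eta\ge\alpha$ and $\alpha_1-2\eta/(1-\eta)\ge\alpha$. We use the coordinates of Lemma \ref{dichotomy}. Integrating \eqref{nondeg} along vertical lines gives, at time $t_0$, near $x_0$ and above the graph,
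\begin{equation}\label{growth}
w-a\ge c_0\,(x_d-g(x'))^{1/(1-\eta)},\qquad\partial_dw\ge c_0\,(x_d-g(x'))^{\eta/(1-\eta)}.
\end{equation}
The first inequality implies the growth required in Definition \ref{regular}.

We next show that the gradients of $w$ become parallel at a polynomial rate. For $x\in\partial\Kc_{t_0}$ near $x_0$, put
\[
\omega(r)=r+\sup\bigl|\partial_iw(\zeta)\,\partial_jw(\zeta')-\partial_jw(\zeta)\,\partial_iw(\zeta')\bigr|,
\]
where the supremum runs over $i,j$ and over $\zeta,\zeta'\in U\cap Q_r(t_0,x)$. Choose a power of two $\theta\le\kappa/10$ with $(2C_2+1)\theta\le\theta^{\alpha_2}$, and put $b=2C_1\theta^{-3}$. Choose $p>0$ such that $bp$ is rational and $\pi(bp)>\alpha_1/\alpha_2$. By Lemma \ref{slope}, $|\nabla w|\le p$ in $Q_r(t_0,x)$ for all small $r$ and all $x$ near $x_0$.

Suppose that $r$ is small and that $E(bp,r)$ holds. We apply \eqref{step2} at the point $x$, with $e=\xi_je_i-\xi_ie_j$, where $\xi$ is a value of $\nabla w$ in $U\cap Q_r(t_0,x)$. For all these vectors $m(e)\le\omega(r)$. First take $\xi=q_*$, so that $e\cdot q_*=0$. We get
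\[
|(q_*)_j\,\partial_iw(\zeta')-(q_*)_i\,\partial_jw(\zeta')|\le C_2\theta\,\omega(r),\qquad\zeta'\in U\cap Q_{\theta r}(t_0,x).
\]
Next take $\xi=\nabla w(\zeta')$. The left-hand side above is then $|e\cdot q_*|$, so $|\partial_ew|\le2C_2\theta\,\omega(r)$ in $Q_{\theta r}(t_0,x)$. Altogether,
\[
\omega(\theta r)\le(2C_2+1)\theta\,\omega(r)\le\theta^{\alpha_2}\omega(r).
\]
At every other scale we still have $\omega(\theta r)\le\omega(r)$. By (T2) we conclude that $\omega(r)\le Cr^{\alpha_1}$, uniformly for $x$ near $x_0$.

Let $J=\nabla'w/\partial_dw$, evaluated at time $t_0$ above the graph. Consider two points of $B_{3r}(x)$ whose heights above the graph are at least $r/2$. By the bound on $\omega$ and \eqref{growth}, their values of $J$ differ by at most
\[
C\,r^{\alpha_1}\,r^{-2\eta/(1-\eta)}\le Cr^\alpha .
\]
Summing over dyadic scales, we see that $J(x+re_d)$ has a limit $J_0(x)$ as $r\to0$, and that $|J(x+re_d)-J_0(x)|\le Cr^\alpha$. For two points $x,\tilde x$ of the graph, we compare $x+re_d$ and $\tilde x+re_d$ with $r=|x-\tilde x|$. This gives $|J_0(x)-J_0(\tilde x)|\le C|x-\tilde x|^\alpha$.

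For small $\eps>0$, the level set $\{w(t_0,\cdot)=a+\eps\}$ is, near $x_0$, the graph of a smooth function $g_\eps$ with $\nabla'g_\eps(x')=-J(x',g_\eps(x'))$. By \eqref{growth}, $g_\eps\to g$ uniformly. It follows that $\nabla'g_\eps\to-J_0(\cdot,g(\cdot))$ uniformly, and so $g\in C^{1,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pathwise}]
Take the set $\mathcal S$ of Lemma \ref{sard}. If $a\notin\mathcal S$, no point with time $t_a$ is degenerate. If $a$ is also typical, Lemma \ref{holder} applies to every point of $\partial\Kc_{t_a}\cap D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D_j$ be open sets with compact closure in $O$ that increase to $O$. Apply Proposition \ref{reduction} in $D_j$. By \eqref{contact}, contact in $D_j$ occurs only when $X_t=M_t$. By the theorems of L\'evy and Girsanov, almost surely this set of times has dimension $1/2$ for every integer $N$. This proves (i).

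By Lemma \ref{typical} and Theorem \ref{pathwise}, there is a Lebesgue null Borel set $Z_j$ that contains $M_0$, $M_T$, the set $\mathcal S$, all levels that are not typical, and the countably many values that $M$ takes more than once. Put $\mathcal N_j=M^{-1}(Z_j)$. The image of the measure $dM$ under $M$ is Lebesgue measure on $[M_0,M_T]$. So $\mathcal N_j$ is null for $dM$, and \eqref{ac} gives $\nu(\mathcal N_j\times D_j)=0$.

If $t\notin\mathcal N_j$, then $t=t_a$ for a typical level $a\notin\mathcal S$, and $X_t=M_t=a$. Hence $K_t\cap D_j=\Kc_t$, and $w(t,\cdot)-a=z_t$ is comparable to $u_t-v_t$ in $D_j$. By Theorem \ref{pathwise}, all points of $\partial K_t\cap D_j$ are regular.

Finally, let $\mathcal N=\bigcup_i\bigcap_{j\ge i}\mathcal N_j$. Then $\nu(\mathcal N\times O)=0$. A time outside $\mathcal N$ lies outside $\mathcal N_j$ for infinitely many $j$, which proves (ii).
\end{proof}

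\section{Some technical lemmas}

In this section $w$ satisfies conditions (i) and (ii) of Definition \ref{flat} and the bounds \eqref{Lambda}. The gradient of $w$ is not assumed to be continuous up to the contact set, so we work with the quotients
\[
D_\eps w(t,x)=\eps^{-1}\bigl(w(t,x+\eps e)-w(t,x)\bigr),\qquad e\in\R^d,\ \eps>0 .
\]

\begin{lemma}\label{mp}
Let $\Phi$ be continuous on a closed cylinder on which $D_\eps w$ is defined. Suppose that $\Phi\le0$ on $\Kc$ and that $\Phi\le D_\eps w$ on the parabolic boundary. Suppose also that, on the set $\{D_\eps w<\Phi\}$, the derivatives $\partial_t\Phi$ and $\nabla^2\Phi$ are locally bounded and
\[
\Hc\Phi+\Lambda|\nabla\Phi|\le-\Lambda|e| .
\]
Then $\Phi\le D_\eps w$ in the cylinder.
\end{lemma}

\begin{proof}
Since the obstacle does not depend on $x$, we have $D_\eps w\ge0$ on $\Kc$. So the set $\{D_\eps w<\Phi\}$ lies in $U$. There $w$ is a solution and its translate is a supersolution. By \eqref{Lambda},
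\[
\Hc D_\eps w\ge-\Lambda|\nabla D_\eps w|-\Lambda|e|
\]
in $U$, in the sense of distributions. The continuous function $\varphi=\Phi-D_\eps w$ thus satisfies $\Hc\varphi\le\Lambda|\nabla\varphi|$ wherever it is positive. The weak maximum principle gives $\varphi\le0$.
\end{proof}

\begin{lemma}\label{propagation}
Let $\Lambda\rho\le1$, and suppose that $|\partial_ew|\le m$ in $[t_1,t_1+\tau]\times B_{2\rho}$. Suppose also that $\{t_1\}\times\overline{B_{2\rho}}\subset U$ and that $|\partial_ew|\le m_1$ on this set. Then
\[
|\partial_ew|\le m_1+(d+2)\,m\,\tau/\rho^2+\Lambda|e|\tau\qquad\text{in }[t_1,t_1+\tau]\times B_\rho .
\]
\end{lemma}

\begin{proof}
Let $x_1\in B_\rho$ and $m'>m_1$. For small $\eps$, the function
\[
\Phi=-m'-\frac m{\rho^2}\bigl(|x-x_1|^2+(d+2)(t-t_1)\bigr)-\Lambda|e|(t-t_1)
\]
satisfies the hypotheses of Lemma \ref{mp} in $[t_1,t_1+\tau]\times\overline{B_\rho(x_1)}$. Evaluate the conclusion at $x=x_1$, and let $\eps\to0$ and $m'\to m_1$. Then repeat the argument with $-e$.
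\end{proof}

The last lemma is the source of the almost linear growth. Its balls are centred at the origin unless stated otherwise.

\begin{lemma}\label{barrier}
For $\eta\in(0,1/2)$ there is $\sigma_0=\sigma_0(d,\eta)\in(0,1)$ with the following property. Let $\sigma\le\sigma_0$, and let $w$ be defined on $[-\sigma,0]\times B_2$, with $\Lambda=1$ and with obstacle $M_{-s}=-c(s)$, where $c(0)=0$. Assume that
\begin{enumerate}
\item[(i)] $|\nabla w|\le2$ and $w\le4C_1$;
\item[(ii)] $\{-\sigma\}\times B_2\subset U$, and $|\nabla w-e_d|\le1/8$ on this set;
\item[(iii)] $c(s)\ge4s/\sigma$ on $(0,\sigma]$, and $\inf_{0<s\le\sigma}c(s)\,s^{-(1+\eta)/2}>0$.
\end{enumerate}
Then there is $\delta>0$ such that, at time $0$ and on $B_{1/2}\cap\{w>0\}$,
\[
\partial_dw\ge|\nabla'w|,\qquad\partial_dw\ge\delta\,w^\eta .
\]
\end{lemma}

\begin{proof}
Write $s=-t$, $A=4/\sigma$ and $\kappa_0=1/(8C_1+8)$. Then $\kappa_0(w+As)\le1/2$.

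\emph{The cone of monotonicity.} Let $e=(e',1)$ with $|e'|\le1$, and let $x_1\in B_1$. In $[-\sigma,0]\times\overline{B_{1/2}(x_1)}$ consider
\[
\Phi_0=\kappa_0(w+As)-16|x-x_1|^2 .
\]
By (iii), $\Phi_0\le0$ on $\Kc$. For small $\eps$ we have $D_\eps w\ge3/4$ on the bottom and $D_\eps w\ge-3$ on the lateral boundary. Hence
\begin{equation}\label{margin}
\Phi_0+\tfrac14\le D_\eps w\qquad\text{on the parabolic boundary.}
\end{equation}
If $\sigma_0$ is small enough, then in $U$
\begin{equation}\label{Phi0}
\Hc\Phi_0+|\nabla\Phi_0|\le\kappa_0(3-A)+16(d+1)\le-2\le-|e| .
\end{equation}
Lemma \ref{mp}, evaluated at $x=x_1$, gives $\partial_ew\ge\kappa_0(w+As)$ at all points of $U$ with $x\in B_1$. Since $e'$ is arbitrary,
\begin{equation}\label{cone}
\partial_dw\ge|\nabla'w|\qquad\text{at all points of $U$ with $x\in B_1$ and $w\ge0$.}
\end{equation}

\emph{The lower bound.} Now take $e=e_d$ and $x_1\in B_{1/2}$. Let $\gamma=(1+\eta)/2$. By (iii) there is $\lambda>0$ such that
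\[
\ell(s)=\tfrac12\eta As+\lambda s^\gamma\le\eta\,c(s),\qquad0<s\le\sigma .
\]
For a small $\delta>0$ and with $\ell=\ell(s)$, define
\[
\phi(s,y)=\begin{cases}\delta\,(\ell+y)^\eta,&y\ge0,\\[2pt]\delta\,\ell^{\eta-1}(\ell+\eta y),&y<0.\end{cases}
\]
For $s>0$ this function is locally of class $C^{1,1}$, and
\[
\phi_y>0,\qquad\phi_s\ge\ell'\phi_y,\qquad-\phi_{yy}\le\frac{\phi_y}{\ell+y}\,\mathbf 1_{\{y>0\}} .
\]
Put $\psi=\phi(s,w)$ and $\Phi=\Phi_0+\psi$. We apply Lemma \ref{mp} in the part $s\ge s_1$ of the cylinder, where $s_1>0$ is arbitrary. On $\Kc$ we have $w=-c(s)\le-\ell/\eta$, so $\psi\le0$ and $\Phi\le0$. For small $\delta$ we have $\psi\le1/4$, so the boundary condition follows from \eqref{margin}. In view of \eqref{Phi0}, it remains to check that $\Hc\psi+|\nabla\psi|\le0$ wherever $D_\eps w<\Phi$. The chain rule gives, almost everywhere in $U$,
\begin{equation}\label{chain}
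\Hc\psi+|\nabla\psi|\le\phi_y\Bigl[-\ell'+3+\frac{|\nabla w|^2}{2(\ell+w)}\,\mathbf 1_{\{w>0\}}\Bigr].
\end{equation}

The part of the closed cylinder where $w\ge0$ and $s\ge s_1$ is a compact subset of $U$. On it $D_\eps w\to\partial_dw$ uniformly, and $\psi$ is bounded away from zero. So for small $\eps$, at the points of this set where $D_\eps w<\Phi$, we have $\partial_dw\le2\psi+\kappa_0(w+As)$. Together with \eqref{cone} this gives
\[
\frac{|\nabla w|^2}{2(\ell+w)}\le\frac{8\psi^2+2\kappa_0^2(w+As)^2}{\ell+w}\le8\delta^2(\lambda s^\gamma)^{2\eta-1}+\frac1\eta .
\]
In the last step we used $2\eta<1$, $\ell+w\ge\frac\eta2(w+As)$ and $\kappa_0(w+As)\le\frac12$. On the other hand,
\[
\ell'=\tfrac12\eta A+\gamma\lambda s^{\gamma-1},\qquad\gamma(2\eta-1)-(\gamma-1)=\eta^2>0 .
\]
The bracket in \eqref{chain} is therefore nonpositive, provided that $\frac12\eta A\ge3+1/\eta$ and $8\delta^2\lambda^{2\eta-1}\le\gamma\lambda$. The first condition holds if $\sigma_0$ is small. The second holds if $\delta$ is small, independently of $s_1$ and $x_1$.

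Lemma \ref{mp} now applies. Letting $\eps\to0$, we obtain $\partial_dw\ge\delta w^\eta$ at all points with $s>0$, $x\in B_{1/2}$ and $w>0$. The inequality extends to $s=0$, because $\nabla w$ is continuous in $U$.
\end{proof}

\section*{Appendix}

We state the quantitative Sard theorem for real polynomials in the form used above. It is due to Yomdin \cite{Yom}; see also \cite{YC}.

\begin{lemma}\label{yomdin}
For all integers $d,n\ge1$ there is a constant $C(d,n)$ with the following property. Let $\Pi$ be a real polynomial of degree at most $n$ on $\R^d$, let $B$ be a closed ball of radius $r$, and let $\delta>0$. Then the set
\[
\{\Pi(x):\ x\in B,\ |\nabla\Pi(x)|\le\delta\}
\]
can be covered by $C(d,n)$ intervals of length $\delta r$.
\end{lemma}

\end{document}
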